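\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\QF}{\mathcal{QF}}
\newcommand{\HH}{\mathbb H}
\newcommand{\e}{\epsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{Quasifuchsian groups with small bending:\\ a sharp uniform estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Series proved that the quasifuchsian group with bending measures $\theta\mu,\theta\nu$ converges, as $\theta\to0$, to the minimum of the length function $l_\mu+l_\nu$. We replace this limit by an estimate which applies to every quasifuchsian group. If the two conformal boundaries are at Teichm\"uller distance $\Delta$, then both boundary metrics of the convex core lie within $C\Delta^2$ of the minimum defined by the bending measures. The constant depends only on an upper bound for $\Delta$, and not on the surface, the laminations or the injectivity radius. For small $\Delta$ we prove a matching lower bound. It follows that every sequence of groups whose bending measures tend to zero is asymptotic to the corresponding sequence of minima.

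\medskip
\noindent{\small AMS classification numbers: 30F40, 30F60, 32G15.}
\end{abstract}

\section{Introduction}

A quasifuchsian group whose convex hull boundary is only slightly bent lies near a Fuchsian group, and the two bending measures determine which one. In this paper we find the size of the error in this statement, uniformly over all groups and all surfaces.

Let $G$ be a non-Fuchsian quasifuchsian group uniformising a surface $S$ of finite type. The two sides of its convex hull boundary carry hyperbolic structures $p^\pm$ and bending measures $pl^\pm$. The map $G\mapsto(pl^+,pl^-)$ is a homeomorphism onto the set of pairs $(\mu,\nu)$ which fill up $S$ and have no closed leaf of weight at least $\pi$. The image was found by Bonahon and Otal~\cite{BO}. The rest is due to Dular and Schlenker~\cite{DS} for closed surfaces and to Dular~\cite[Corollary C]{Du} in general. We write $G(\mu,\nu)$ for the inverse map.

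Kerckhoff~\cite{Ke} showed that if $\mu,\nu$ fill up $S$, then $l_\mu+l_\nu$ has a unique minimum $M(\mu,\nu)$ on Teichm\"uller space $\F$. It depends continuously on the pair, and is unchanged if both laminations are multiplied by the same number. Our starting point is the main result of~\cite{Se}:

\begin{thm}[Series]\label{thm:series}
If $\mu,\nu$ fill up $S$, then $G(\theta\mu,\theta\nu)\to M(\mu,\nu)$ as $\theta\to0$.
\end{thm}

The punctured torus case is due to Keen and Series~\cite{KS2}. Series also allows $\mu,\nu$ to vary, provided their limits fill up $S$. She shows that $G(\theta\mu,\phi\nu)$ diverges if $\theta,\phi\to0$ with $\theta/\phi\to0$, and that for a fixed pair the lengths of a fixed curve on $p^+$ and $p^-$ differ by $O(\theta^2)$. Bonahon~\cite{Bo} constructed the same groups by transversality, as a differentiable curve issuing from $M(\mu,\nu)$. For a fixed pair a rate of convergence can be extracted from his argument, but it involves the inverse of the Hessian of $l_\mu+l_\nu$. Both approaches give control only on compact parts of the Teichm\"uller space of one surface.

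Let $\omega^\pm\in\F$ be the conformal structures at infinity of $G$, let $d_T$ be the Teichm\"uller metric, and put $\Delta(G)=d_T(\omega^+,\omega^-)$. We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ for $A\lesssim B\lesssim A$. Unless stated otherwise $C$ is an absolute constant; in particular it does not depend on $S$. Our main result is:

\begin{thm}\label{thm:main}
Let $G$ be a non-Fuchsian quasifuchsian group, and write $M=M(pl^+,pl^-)$ and $\Delta=\Delta(G)$.
\begin{enumerate}
\item[(a)] For every $\Delta_0$ there is a constant $C$, depending on $\Delta_0$ alone, such that $\Delta\le\Delta_0$ implies $d_T(p^\pm,M)\le C\Delta^2$.
\item[(b)] There is an absolute $\Delta_1>0$ such that $\Delta\le\Delta_1$ implies $d_T(p^+,p^-)\gtrsim\Delta^2$.
\end{enumerate}
\end{thm}

Thus the order $\Delta^2$ is attained by every group close to Fuchsian space. The hypothesis can also be expressed in terms of the laminations alone. For $X\in\F$ let $\|\mu+\nu\|_X$ be the supremum of the total mass of the lifted leaves which meet a disk of radius one in the universal cover of $X$; this is comparable to Thurston's norm. For a finite set $\Gamma$ of simple closed curves filling up $S$, put $\|\mu+\nu\|_\Gamma=\sum_{\gamma\in\Gamma}\bigl(i(\gamma,\mu)+i(\gamma,\nu)\bigr)$, as in~\cite{Se}.

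\begin{thm}\label{thm:lam}
There is an absolute $\delta_0>0$ with the following property. Let $\mu,\nu$ fill up $S$, and put $M=M(\mu,\nu)$ and $\delta=\|\mu+\nu\|_M$. If $\delta\le\delta_0$, then $G(\mu,\nu)$ is at Teichm\"uller distance $O(\delta)$ from $M$, and
\[
\Delta\asymp\delta,\qquad \max_\pm d_T(p^\pm,M)\asymp d_T(p^+,p^-)\asymp\delta^2 .
\]
Moreover $\delta\lesssim\|\mu+\nu\|_\Gamma$ for every filling pair and every $\Gamma$.
\end{thm}

For example, the boundary structures of $G(\theta\mu,\phi\nu)$ stay within $O(\theta^2+\phi^2)$ of the line of minima of $\mu$ and $\nu$, whatever the ratio $\theta/\phi$. More generally, since a Teichm\"uller distance tending to zero forces all length ratios to tend to $1$, we obtain at once:

\begin{cor}
Let $(\mu_n,\nu_n)$ be any filling pairs with $\mu_n,\nu_n\to0$. Then the distance from $G(\mu_n,\nu_n)$ to $M(\mu_n,\nu_n)$ tends to zero. The structures $p^\pm$ have the same accumulation points as the minima in Thurston's compactification of $\F$.
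\end{cor}

We do not determine how the constant in Theorem~\ref{thm:main}(a) grows with $\Delta_0$. In particular we leave open whether $d_T(p^\pm,M)\lesssim\Delta$ for large $\Delta$.

The proof takes place on the circle at infinity, where the topology of $S$ is invisible. The minimum is characterised by a \emph{balance equation}: the infinitesimal earthquakes along $\mu$ and $\nu$ add up to a Killing field. (For earthquakes as vector fields on the circle see Gardiner~\cite{Ga}, and for their relation to convex hulls see Diaf~\cite{Di}.) We show that a quasifuchsian group satisfies an exact analogue of this equation on its limit set, and that the two equations agree to second order. The gain of one order comes from a reflection symmetry, as in~\cite{Se} and in Smirnov's work on quasicircles~\cite{Sm}. The heart of the paper is a stability estimate for the balance equation, which replaces the inversion of the Hessian. It rests on an integral identity suggested by classical proofs of the infinitesimal rigidity of convex surfaces~\cite{MR}, combined with the familiar device of dividing by a positive solution.

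Section~\ref{sec:prelim} contains background. In Section~\ref{sec:deduce} we deduce Theorems~\ref{thm:main}(a) and~\ref{thm:lam} from three propositions and Theorem~\ref{thm:main}(b). After an example in Section~\ref{sec:example}, we prove the propositions in Sections~\ref{sec:balance}, \ref{sec:second} and~\ref{sec:main}. Theorem~\ref{thm:main}(b) is proved in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

Measured laminations have compact support. `Small' means less than a suitable absolute constant.

For a continuous function $u$ on an interval $I$, let $[u]_I$ be the supremum of $(\sum|u(x_{j+1})-u(x_j)|^{3/2})^{2/3}$ over all partitions of $I$, and put $\|u\|_I=\sup_I|u|+[u]_I$. For periodic functions, $\|u\|_*$ denotes this norm over one period. The norm is submultiplicative and independent of the parametrisation of $I$. On $[0,1]$ it is controlled by the H\"older norm of exponent $2/3$. Composition with a smooth function is Lipschitz on bounded sets. Young's inequality~\cite{Yo} states that
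\begin{equation}\label{eq:young}
\Bigl|\int_I u\,dv\Bigr|\lesssim\|u\|_I\,[v]_I .
\end{equation}
Our integrators $v$ will be continuous and of bounded variation.

\subsection{Quasifuchsian groups}\label{sec:qf}

We recall some standard facts about quasiconformal maps, see~\cite{Ah}. Fix $Y\in\F$. Bers coordinates centred at $Y$, applied to both $\omega^+$ and $\omega^-$, identify a neighbourhood of $Y$ in quasifuchsian space $\QF$ with a ball $U$ of small absolute radius in a complex normed space. Fuchsian groups are the real points, and the norm is comparable to the Teichm\"uller distance.

Choose a point $o$ in the universal cover of $Y$, and let $x$ be visual angle at $o$. For $q\in U$ write the equivariant map from the circle to the limit set as $x\mapsto e^{i\zeta_q(x)}$, normalised by $\zeta_q(x)=x$ at $x=0,\pm2\pi/3$. Then $\zeta_q$ is holomorphic in $q$ and real for real $q$. It extends to a quasiconformal map of the plane with dilatation $1+O(|q|)$. Hence for any interval $I=(a,b)$ of length at most $2\pi$, the function
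\[
g_q=\frac{\zeta_q-\zeta_q(a)}{\zeta_q(b)-\zeta_q(a)}
\]
is uniformly $3/4$-H\"older in the variable $g_0=(x-a)/(b-a)$. The Schwarz lemma gives
\begin{equation}\label{eq:qc}
\|\zeta_q-x\|_*\lesssim|q|,\qquad \|g_q-g_0\|_I\lesssim|q| .
\end{equation}

A real point $q$ is a holomorphic quadratic differential on $Y$. To first order in $q$, both its value at $o$ and the integral $\int(\zeta_q-x)e^{2ix}dx$ are fixed non-zero multiples of the integral of the Beltrami coefficient over the unit disk (for the latter use Stokes' theorem). The pointwise norm of $q$ is at least $|q|/4$ on some disk of definite radius. So if $|q|$ is small, then for every $o$ in that disk
\begin{equation}\label{eq:fourier}
|q|\lesssim\Bigl|\int_0^{2\pi}(\zeta_q-x)e^{2ix}\,dx\Bigr| .
\end{equation}

\subsection{Laminations and the balance equation}\label{sec:lam}

Regard $\sigma=\mu+\nu$ as a measure on pairs of points of the circle at infinity of $S$. Fix $X\in\F$ and a point $o$ of its universal cover, with visual angle $x$. To each leaf $\ell$ we assign one of the two open arcs $I=I_\ell=(a,b)$ cut off by its endpoints. Usually this is the shorter arc (either one, if $o\in\ell$). In Section~\ref{sec:balance} we also use a second rule: $o$ is the centre of an ideal triangle whose vertices are not endpoints of leaves, and $I$ is the arc containing at most one vertex. (The endpoints of leaves form a null set.) Under either rule $|I|\le4\pi/3$. The arcs of $\mu$ face away from a single leaf or complementary region at bounded distance from $o$, which we call the \emph{base stratum} of $\mu$; likewise for $\nu$.

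Put $m_I(x)=\min(x-a,b-x)$ and
\begin{equation}\label{eq:k}
k_I(x)=\frac{2\sin\frac{x-a}2\,\sin\frac{b-x}2}{\sin\frac{b-a}2}\asymp m_I(x)\qquad(x\in I),
\end{equation}
with $k_I=0$ outside $I$. The vector field $k_I\partial_x$ is the infinitesimal earthquake along $\ell$. If $I$ faces away from $o$, and $\ell$ crosses the ray from $o$ to $x$ at distance $s$ and angle $\gamma$, then
\begin{equation}\label{eq:ray}
k_I(x)=e^{-s}\sin\gamma .
\end{equation}
Define $\A^\mu=\int k_I\,d\mu$, $\A=\A^\mu+\A^\nu$, and
\[
w=\frac1{2\pi}\int_0^{2\pi}\A\,dx\asymp\int|I|^2\,d\sigma\asymp\int e^{-2d(o,\ell)}\,d\sigma .
\]
Thus $w$ changes by a bounded factor when $o$ moves a bounded distance, and the leaves at bounded distance from $o$ have mass $O(w)$. For every $x$ and $r$,
\begin{equation}\label{eq:scale}
\sigma\bigl\{\ell:\ x\in I,\ \ m_I(x)\in[r,2r]\text{ or }|I|\in[r,2r]\bigr\}\lesssim\|\sigma\|_X ,
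\end{equation}
because these leaves pass near the point at distance $\log(1/r)$ on the ray to $x$. It follows that $\A$ is continuous and that $\sup_o w\asymp\|\sigma\|_X$.

A \emph{Killing field} is a trigonometric polynomial $\tau$ of degree at most one, and $|\tau|$ is its supremum norm. Replacing $I$ by the complementary arc changes $k_I$ by a Killing field.

\begin{lemma}\label{lem:balance}
If $X=M(\mu,\nu)$, then $\A$ is a Killing field.
\end{lemma}
\begin{proof}
By Wolpert's duality between lengths and twists~\cite{Wo,Ke}, the earthquake vectors of $\mu$ and $\nu$ add up to zero at $X$. Their sum is represented by the cocycle $g\mapsto g_*\A-\A$, which is therefore a coboundary. So $\A$ differs from a Killing field by a continuous invariant vector field. Such a field vanishes at the fixed points of hyperbolic elements, hence everywhere.
\end{proof}

\begin{defn}
We call $\sigma$ \emph{$\e$-balanced} at the point $o$ of $X$ if
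\[
\A=\tau+e_0+\int e_\ell\,d\sigma(\ell),\qquad \|e_0\|_*\le\e w,\qquad\int\|e_\ell\|_*^2\,d\sigma\le\e^2w,
\]
where $\tau$ is a Killing field and each $e_\ell$ is continuous and vanishes outside $I_\ell$.
\end{defn}

If $\e\le1$, taking $L^1$ norms gives $|\tau|\lesssim w$. Up to a bounded factor in $\e$, the definition is the same for any choice of arcs of length at most $4\pi/3$. Indeed the leaves on which two choices differ have mass $O(w)$, so their terms $e_\ell$ can be absorbed into $e_0$.

\subsection{The convex hull boundary}\label{sec:hull}

By Epstein and Marden~\cite{EM}, $d_T(p^\pm,\omega^\pm)\lesssim1$ (Sullivan's theorem) and $\|pl^\pm\|_{p^\pm}\lesssim1$. The norm $\|\cdot\|_X$ changes by a bounded factor when $X$ moves a bounded distance. Suppose that $\Delta(G)\le\Delta_0$, and put $X=p^+$ and $\sigma=pl^++pl^-$. Then, with bounds depending only on $\Delta_0$:
\begin{itemize}
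\item $\|\sigma\|_X$ is bounded;
\item the equivariant map $f$ from the circle at infinity of $X$ to the limit set $\Lambda$ extends to a quasiconformal map of the sphere;
\item the pleated map $F\colon\HH^2\to\HH^3$ onto the top of the convex hull is a $1$-Lipschitz quasi-isometric embedding with boundary values $f$.
\end{itemize}

The bending measures depend continuously on $G$~\cite{KS1}. We also use the following result of Bonahon~\cite[\S2]{Bo}. If $G_t$ is a differentiable path in $\QF$ starting at $X\in\F$, then the measures $pl^\pm(G_t)/t$ converge as $t\downarrow0$; if the limits $\mu_0,\nu_0$ are not both zero, they fill up $S$ and $X=M(\mu_0,\nu_0)$.

\subsection{Quakebends}\label{sec:quake}

Let $\E_\mu(\lambda)X$ be the quakebend of $X\in\F$ along $\mu$ with parameter $\lambda\in\mathbb C$, and put $\delta=\|\mu\|_X$. It is holomorphic in $\lambda$. By Epstein, Marden and Markovic~\cite[\S4]{EMM} (see also~\cite[\S5]{BCY}), there is an absolute $r_0>0$ such that $\E_\mu(\lambda)X$ is quasifuchsian for $|\lambda|<r_0/\delta$. If $\lambda=it$ lies in this range and $t>0$, then $p^+=X$ and $pl^+=t\mu$. By the Schwarz lemma, the distance from $X$ to $\E_\mu(\lambda)X$ is $O(|\lambda|\delta)$ when $|\lambda|\delta$ is small.

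For a complex function $\zeta$, let $k_I[\zeta](x)$ be the expression \eqref{eq:k} with $x,a,b$ replaced by $\zeta(x),\zeta(a),\zeta(b)$, and put $\A^\mu[\zeta]=\int k_I[\zeta]\,d\mu$. Normalise the quakebend to be the identity on the base stratum, and write its boundary map as $e^{i\zeta^\lambda}$. With a suitable orientation convention,
\begin{equation}\label{eq:flow}
\partial_\lambda\zeta^\lambda=\A^\mu[\zeta^\lambda].
\end{equation}
This is immediate for finitely many leaves, and follows in general by approximation.

As long as $\sup|\zeta^\lambda-x|$ is small, this normalisation differs from that of Section~\ref{sec:qf} by a M\"obius map near the identity. The same H\"older bounds then hold, and \eqref{eq:scale} and \eqref{eq:flow} give $|\partial_\lambda\zeta^\lambda|\lesssim\delta$. By continuity, these bounds persist on a disk $|\lambda|\le r_1/\delta$ with $r_1$ absolute.

\section{Deduction of the theorems}\label{sec:deduce}

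In the first two propositions $G$ is a non-Fuchsian group with bending measures $\mu=pl^+$ and $\nu=pl^-$. In the third, $\mu,\nu$ is any filling pair. As usual $\sigma=\mu+\nu$ and $M=M(\mu,\nu)$.

\begin{prop}\label{prop:coarse}
If $\Delta\le\Delta_0$, then $d_T(p^+,M)\lesssim1$ and $\|\sigma\|_{p^+}\lesssim\Delta$, with constants depending only on $\Delta_0$.
\end{prop}

\begin{prop}\label{prop:second}
If $\delta=\|\mu\|_{p^+}$ is small, then $\sigma$ is $O(\delta^2)$-balanced at every point of $p^+$.
\end{prop}

\begin{prop}\label{prop:stable}
There is an absolute $\eta_0>0$ such that, if $d_T(X,M)\le\eta_0$ and $\sigma$ is $\e$-balanced at every point of $X$, then $d_T(X,M)\lesssim\e$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
By symmetry it is enough to treat $X=p^+$. By Proposition~\ref{prop:coarse} we may assume that $\Delta$ is small, and then so is $\delta=\|\mu\|_X\lesssim\Delta$.

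For $0<t\le1$ the group $G_t=\E_\mu(it)X$ has $p^+=X$ and bending measures $t\mu$ and $\nu_t$, say, and $G_1=G$. The number $\eta_t=d_T(X,M(t\mu,\nu_t))$ is continuous in $t$. By Bonahon's result in Section~\ref{sec:hull}, it tends to $0$ with $t$. By Propositions~\ref{prop:second} and~\ref{prop:stable}, $\eta_t\le\eta_0$ implies $\eta_t\lesssim\delta^2$, and hence $\eta_t\le\eta_0/2$. So $\eta_t$ never reaches $\eta_0$, and $\eta_1\lesssim\delta^2\lesssim\Delta^2$.
\end{proof}

Since $G=\E_\mu(i)p^+$, the distance from $G$ to $p^+$ is $O(\|\mu\|_{p^+})$ when this norm is small. Together with Proposition~\ref{prop:coarse}, this shows that
\begin{equation}\label{eq:sizes}
\Delta\asymp\|\mu\|_{p^+}\asymp\|\sigma\|_{p^+}\asymp\|\sigma\|_M\qquad\text{whenever }\Delta\le1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lam}]
Closed leaves have weight at most $\delta<\pi$. Hence the groups $G(t\mu,t\nu)$, $0<t\le1$, exist and form a continuous path. Along it $\Delta\to0$ as $t\to0$, by Theorem~\ref{thm:series}. By \eqref{eq:sizes}, $\Delta\asymp t\delta$ as long as $\Delta\le1$. So if $\delta_0$ is small, $\Delta$ never reaches $1$, and $\Delta(G(\mu,\nu))\asymp\delta$. The displayed estimates now follow from Theorem~\ref{thm:main}. The distance from $G(\mu,\nu)$ to $p^+$, and hence to $M$, is $O(\delta)$.

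It remains to show that $\bar w=\sup_ow\lesssim\|\sigma\|_\Gamma$ on $M$. There $\A$ is a non-negative Killing field, so $\A(x)+\A(x+\pi)=2w$ and $\A\le2w$. By \eqref{eq:ray}, the leaves crossing a ray beyond distance $L$ contribute at most $2e^{-L}\bar w$ to $\A$. Therefore every geodesic segment of length $2L$ with midpoint $o$ crosses leaves of mass at least
\begin{equation}\label{eq:segment}
2w(o)-4e^{-L}\bar w .
\end{equation}
Choose $o_0$ with $w(o_0)\ge\bar w/2$, and realise $\Gamma$ by geodesics.

Suppose first that some lift of $\Gamma$ comes within distance $3$ of $o_0$. Each curve of $\Gamma$ crosses another, and of two crossing simple geodesics one has length at least $1$. So a lift of a curve of $\Gamma$ of length at least $1$ passes through a point $o$ within distance $4$ of $o_0$. Apply \eqref{eq:segment} to a segment of this lift, with $L$ a large absolute constant. This gives $\bar w\lesssim\|\sigma\|_\Gamma$.

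Otherwise take $L=3$ and $o=o_0$. The segment lies in a lift of a complementary region of $\Gamma$, and every leaf crossing it crosses the boundary of that region. If the region is a disk, these leaves have mass at most $2\|\sigma\|_\Gamma$. If it is a punctured disk, direct the segment towards the cusp. As leaves are simple, no two of those crossing the segment differ by an element of the parabolic group, so the same bound holds.
\end{proof}

\section{An example}\label{sec:example}

Let $S$ be a once punctured torus with generators $\alpha,\beta$, and let $pl^+=2A\alpha$ and $pl^-=2B\beta$. The formulae of~\cite[\S4]{Se} show that $\sinh(l_\alpha/2)$ takes the values
\[
\frac{\sin B}{\tan A},\qquad\frac BA,\qquad\frac{\tan B}{\sin A}
\]
on $p^+$, $M$ and $p^-$ respectively. Up to terms of fourth order, the logarithms of the outer values differ from that of the middle one by $-(2A^2+B^2)/6$ and $(A^2+2B^2)/6$. This remains true as $B/A\to0$, although all three surfaces then degenerate.

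On the other hand, if $A\to\pi/2$ with $B$ fixed, then $p^+$ degenerates while $M$ does not. So the restriction on $\delta$ in Theorem~\ref{thm:lam} cannot be dropped.

\section{The balance equation for a quasifuchsian group}\label{sec:balance}

In this section we prove Proposition~\ref{prop:coarse}. All constants, and the meaning of `small', may depend on $\Delta_0$. We use the notation of Sections~\ref{sec:lam} and~\ref{sec:hull}, with $X=p^+$ and either rule for the arcs.

Let $o^+$ be the point of the base stratum of $\mu$ nearest to $o$, and put $O=F(o^+)$. We use the hyperboloid model of $\HH^3$ with $O=(1,0,0,0)$. For $z$ in the unit sphere write $\hat z=(1,z)$, and let $\chi$ be chordal distance. The map $f$ is uniformly quasisymmetric. If $y$ is the point at distance $\log^+(1/|x-x'|)$ on the ray from $o^+$ to $x$, then since $F$ is a $1$-Lipschitz quasi-isometric embedding,
\begin{equation}\label{eq:chord}
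\chi(fx,fx')\asymp e^{-d(O,F(y))}\gtrsim|x-x'| .
\end{equation}

We identify a support plane of the convex hull with its outward unit normal $N$, so that $\langle N,\hat z\rangle\le0$ for $z\in\Lambda$. Let $\ell$ be a leaf of $\mu$ or $\nu$, and let $N$ be a support plane through the corresponding bending line. Let $n$ be the unit vector tangent to this plane, orthogonal to the line, and pointing to the side of $I$. Put $k^G_\ell(x)=\langle n,\widehat{fx}\rangle$ for $x\in I$, and $k^G_\ell=0$ outside $I$. If $\ell$ carries an atom, average over the pencil of support planes. Sending $fa$ and $fb$ to $0$ and $\infty$, one finds
\begin{equation}\label{eq:R}
\langle n,\widehat{fx}\rangle=R_\ell(x)\cos\phi,\qquad R_\ell(x)=\frac{\chi(fx,fa)\,\chi(fx,fb)}{\chi(fa,fb)} .
\end{equation}
Here $\phi$ is the angle at the bending line between $n$ and the half-plane containing $fx$. By quasisymmetry $R_\ell(x)\asymp\chi(fx,fa)$ if $a$ is the endpoint nearer to $x$. In particular $R_\ell\gtrsim k_I$. Moreover $R_\ell(x)$ decays geometrically as $m_I(x)$ runs through the dyadic scales, so by \eqref{eq:scale}
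\begin{equation}\label{eq:tail}
\int_{\{x\in I,\ R_\ell(x)\le r\}}R_\ell(x)\,d\sigma\lesssim r\qquad(r>0).
\end{equation}

Let $N^+$ and $N^-$ be support planes along the two base strata, and put $\Pi=N^++N^-$.

\begin{lemma}\label{lem:exact}
For every $x$ we have $\int k^G_\ell(x)\,d\sigma=T(x)$, where $T(x)=-\langle\Pi,\widehat{fx}\rangle$.
\end{lemma}
\begin{proof}
Follow the ray from the base stratum to $fx$ on the top of the convex hull. By the definition of the bending measure~\cite{EM}, the support planes along it, parametrised by $\mu$-mass, form a unit speed path $N(t)$ starting at $N^+$. If $z$ is an endpoint of the bending line at time $t$, then $\langle N(\cdot),\hat z\rangle$ has a maximum at $t$. Hence $N'(t)=\pm n$ almost everywhere, and the sign is $+$ by convexity.

For each point $y$ of the plane $N$ we have $|\langle N,\widehat{fx}\rangle|\le|\langle y,\widehat{fx}\rangle|$. The right side tends to $0$ along the ray, which is a quasigeodesic. So $\int k_\ell^G(x)\,d\mu=-\langle N^+,\widehat{fx}\rangle$. Add the same formula for the bottom.
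\end{proof}

Each base stratum has two ideal points a definite distance apart. Hence both planes $N^\pm$ pass within bounded distance of $O$, and the Euclidean norm of $\Pi$ satisfies $|\Pi|\lesssim1$. The half-spaces beyond these planes are disjoint, so $\Pi$ is timelike or null. It is future pointing since $T\ge0$. Thus for some point $z_0$ of the sphere
\begin{equation}\label{eq:T}
|\Pi|\,\chi(fx,z_0)^2\lesssim T(x)\lesssim|\Pi| .
\end{equation}

\begin{lemma}\label{lem:angle}
Suppose that, seen from the centre of the ideal triangle with vertices $fa,fx,fb$, the set $\Lambda$ lies within a small spherical distance $\e$ of a circle. Then $\phi\lesssim\e$.
\end{lemma}
\begin{proof}
Normalise so that $fa=0$, $fb=\infty$ and $|fx|=1$, with $N$ cutting off the upper half-plane and $n$ pointing along the positive real axis. Then $\Lambda$ lies within spherical distance $O(\e)$ of the line through $0$ and $fx$. Since $\Lambda$ is a uniform quasicircle, its two arcs from $0$ to $\infty$ cannot cross the unit circle at nearby points. So $f(I)$ crosses it only near $fx$, and the other arc only near $-fx$. Both arcs lie in the closed lower half-plane, and $f(I)$ is the one adjacent to the positive axis. Hence $fx=1+O(\e)$.
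\end{proof}

\begin{lemma}\label{lem:compare}
For every $x$ we have $T(x)\lesssim\A(x)\lesssim|\Pi|$.
\end{lemma}
\begin{proof}
Let $\e>\A(x)$. As $T\lesssim1$, we may assume that $\e$ is small. Consider the image under $F$ of the ray from $o^+$ to $x$. Crossing leaves at angle $\gamma$ turns it by $O(\sin\gamma\,d\mu)$. By \eqref{eq:ray}, applied at $o^+$, the total turning in the first $s$ units of length is $O(e^s\e)$. This is at most $1/2$ for $s\le\log(1/\e)-O(1)$.

Apart from the turning, the angle $v$ between the path and the radial direction from $O$ decreases at rate at least $\sin v$. So on this initial segment $v\le1/2$ and $\int(1-\cos v)\le\int\sin v\le1/2$. The point at length $s$ is therefore at distance at least $s-1/2$ from $O$. By \eqref{eq:chord}, $\chi(fx,fx')\lesssim\max(|x-x'|,\e)$ for all $x'$. Thus $R_\ell(x)\lesssim k_I(x)$ if $m_I(x)\ge\e$, while the other leaves are covered by \eqref{eq:tail} with $r=O(\e)$. Lemma~\ref{lem:exact} now gives $T(x)\lesssim\e$.

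For the second inequality put $\e=|\Pi|$. As $\A\lesssim\|\sigma\|_X\lesssim1$, we may again assume that $\e$ is small. We have $0\le-\langle N^+,\widehat{fx}\rangle\le T(x)\lesssim\e$, so $\Lambda$ lies within $O(\e)$ of the great circle bounding $N^+$. Let $C$ be a large constant. If $R_\ell(x)\ge C\e$, moving the viewpoint to the centre of $fa,fx,fb$ expands spherical distances by a factor $O(1/(C\e))$. Lemma~\ref{lem:angle} then gives $k^G_\ell(x)\ge R_\ell(x)/2$. The other leaves are covered by \eqref{eq:tail}. Hence
\[
\A(x)\lesssim\int_{\{x\in I\}} R_\ell(x)\,d\sigma\le2T(x)+O(\e)\lesssim\e.\qedhere
\]
\end{proof}

Combining Lemma~\ref{lem:compare} with \eqref{eq:chord} and \eqref{eq:T}, we obtain $w\asymp|\Pi|$ and, for some point $x_*$ of the circle,
\begin{equation}\label{eq:quasi}
w\,\operatorname{dist}(x,x_*)^2\lesssim\A(x)\lesssim w .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:coarse}]
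To prove that $\|\sigma\|_X\lesssim\Delta$ we may assume that $\Delta$ is small. Seen from $O$, the limit set then lies within $O(\Delta)$ of a circle of definite size. The boundary of each plane $N^\pm$ contains two points of $\Lambda$ a definite distance apart, and has $\Lambda$ on one side. As in Lemma~\ref{lem:angle}, it lies within $O(\Delta)$ of the same circle. The two planes face in opposite directions, so $w\asymp|\Pi|\lesssim\Delta$. This holds for every $o$, and gives the required bound.

Now put $Y=M$. By Lemma~\ref{lem:balance}, \eqref{eq:quasi} holds on $Y$ as well. Given an ideal triangle $t$, the second rule of Section~\ref{sec:lam} selects the same arcs on $X$ and on $Y$. We claim that the resulting numbers satisfy
\begin{equation}\label{eq:wXY}
w_X(t)\asymp w_Y(t).
\end{equation}
The vertices of $t$ cut the circle into three arcs, of length $2\pi/3$ in both structures. By \eqref{eq:quasi}, $\A_Y\gtrsim w_Y(t)$ on one of them. Apply the weak type inequality to the maximal function of $Y$-length with respect to $X$-length. It provides a point $x$ in this arc such that every closed arc containing $x$ has $Y$-length at most a constant times its $X$-length. Since $k_I\asymp m_I$, we get
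\[
w_Y(t)\lesssim\A_Y(x)\lesssim\A_X(x)\lesssim w_X(t).
\]
The argument is symmetric in $X$ and $Y$, which proves \eqref{eq:wXY}.

Next use an upper half-plane model for $X$ in which $0$ and $\infty$ are not endpoints of leaves, and let $t_r$ be the triangle $(0,r,\infty)$. Suppose that $0<r_-<r_+$ are not endpoints of leaves either, and that the centres of $t_{r_-}$ and $t_{r_+}$ are within distance $1$ on $Y$. We shall bound $r_+/r_-$. By \eqref{eq:wXY}, $w_X(t_r)\asymp w:=w_Y(t_{r_-})$ for almost all $r\in[r_-,r_+]$.

Denote the endpoints of a leaf crossing the imaginary axis by $-y'<0<y$. For the triangle $t_r$, the values of $\A_X$ at $0$ and $\infty$ are comparable to
\[
A_0(r)=\int_{y<r}\frac{yy'}{(y+y')r}\,d\sigma,\qquad A_\infty(r)=\int_{y>r}\frac r{y+y'}\,d\sigma .
\]
By \eqref{eq:quasi} their sum is comparable to $w$. Integrating against $dr/r$, one leaf at a time, gives
\[
w\log\frac{r_+}{r_-}\lesssim A_0(r_-)+A_\infty(r_+)+\sigma\{r_-<y<r_+\}.
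\]
On $Y$, the leaves in the last term pass within bounded distance of the centre of $t_{r_-}$. So the right side is $O(w)$, and $r_+/r_-\lesssim1$.

This holds for a dense set of quadruples, in either cyclic order. Hence the identification of the circles at infinity of $Y$ and $X$ is uniformly quasisymmetric. The Douady--Earle extension~\cite{DE} gives $d_T(X,Y)\lesssim1$.
\end{proof}

\section{Balance to second order}\label{sec:second}

\begin{proof}[Proof of Proposition~\ref{prop:second}]
We use the shorter arcs, so that $o^+=o$. Normalise as in Section~\ref{sec:quake}, so that $f=e^{i\zeta}$ with $\zeta=\zeta^i$. Since $\Delta\lesssim\delta$, the results of Section~\ref{sec:balance} hold with absolute constants. They give
\begin{equation}\label{eq:small}
\|\sigma\|_X\lesssim\delta,\qquad\sup\A\asymp w\asymp|\Pi|\lesssim\delta .
\end{equation}
We shall compare the two sides of Lemma~\ref{lem:exact} with their Fuchsian counterparts. The tool is the following consequence of Cauchy's estimates. Let $u^\lambda$ be holomorphic on $|\lambda|\le r_1/\delta$, real for real $\lambda$, and bounded by $H$ in one of our norms. Then in that norm
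\begin{equation}\label{eq:reflect}
\im u^i=O(H\delta),\qquad\re u^i-u^0=O(H\delta^2).
\end{equation}

By \eqref{eq:reflect} applied to $\zeta^\lambda-x$, the vector $\widehat{fx}$ differs from $(1,\cos x,\sin x,0)$ by $O(\delta^2)$ in the first three coordinates and by $O(\delta)$ in the last, in the norm $\|\cdot\|_*$. Since $N^+=\pm(0,0,0,1)$ and $\Pi-N^+$ is a unit vector, the last coordinate of $\Pi$ is $O(|\Pi|^2)=O(\delta w)$. Hence
\[
T=\tau+e_0,\qquad\|e_0\|_*\lesssim\delta^2w,
\]
for some Killing field $\tau$.

Now fix a leaf of $\sigma$ with arc $I=(a,b)$. On $I$ put
\[
\Sigma=\sin\frac{\zeta(b)-\zeta(a)}2,\qquad u=\frac1\Sigma\sin\frac{\zeta-\zeta(a)}2,\qquad v=\frac1\Sigma\sin\frac{\zeta(b)-\zeta}2 .
\]
Define $\Sigma^\lambda,u^\lambda,v^\lambda$ in the same way from $\zeta^\lambda$. The ratio $u/v$ is a M\"obius coordinate sending $fa$ and $fb$ to $0$ and $\infty$. If $\psi$ is the direction of $n$ in this coordinate, then \eqref{eq:R} reads
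\[
\langle n,\widehat{fx}\rangle=\frac{2|\Sigma|}{\cosh\im\zeta}\,\re\bigl(e^{-i\psi}u\bar v\bigr).
\]
The functions $u^\lambda,v^\lambda$ are bounded in $\|\cdot\|_I$, so \eqref{eq:reflect} applies to them. At the midpoint of $I$ we have $\arg(u/v)=O(\delta)$, and $\phi=O(\delta)$ by Lemma~\ref{lem:angle}. Hence $\psi=O(\delta)$. As $k_I=2\Sigma^0u^0v^0$, it follows that in the norm $\|\cdot\|_I$
\begin{equation}\label{eq:leaf}
k^G_\ell=e^{\re L^i}\bigl(k_I+O(\delta^2|I|)\bigr),\qquad L^\lambda=\log(\Sigma^\lambda/\Sigma^0).
\end{equation}

To estimate $L^\lambda$, let $h_I$ be the $\mu$-mass of the leaves whose arcs $I'$ contain $I$. By \eqref{eq:flow},
\[
\partial_\lambda\bigl(\zeta^\lambda(b)-\zeta^\lambda(a)\bigr)=\int\bigl(k_{I'}[\zeta^\lambda](b)-k_{I'}[\zeta^\lambda](a)\bigr)\,d\mu .
\]
If $I'\supset I$, the integrand is $O(|\zeta^\lambda(b)-\zeta^\lambda(a)|)$. Any other arc $I'$ containing $a$ has $m_{I'}(a)\le|I|$, and similarly for $b$. By \eqref{eq:scale} and the H\"older bound on $g_q$, these arcs contribute $O(\delta|\zeta^\lambda(b)-\zeta^\lambda(a)|)$ in total. So $|\partial_\lambda L^\lambda|\lesssim\delta+h_I$, and \eqref{eq:reflect} gives
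\[
|\re L^i|\lesssim\delta(\delta+h_I).
\]

The leaves with $I'\supset I$ and $|I'|\in[r,2r]$ have mass $O(\delta)$ by \eqref{eq:scale}. They also have mass $O(w/r)$, as one sees by integrating the bound $\A\lesssim w$ over an arc of length $4r$. Put $r_*=w/\delta\lesssim1$. Summing over dyadic $r$ gives $h_I\lesssim\delta\bigl(1+\log^+(r_*/|I|)\bigr)$. As $\delta$ is small, \eqref{eq:leaf} now shows that $e_\ell=k_I-k^G_\ell$ satisfies
\[
\|e_\ell\|_*\lesssim\delta^2|I|\max(1,r_*/|I|)^{1/4}.
\]
The leaves with $|I|\in[r,2r]$ have total mass $O(\delta/r)$. Therefore, summing again over dyadic $r$,
\[
\int\|e_\ell\|_*^2\,d\sigma\lesssim\delta^4\Bigl(w+\sum_{r\le r_*}(r_*/r)^{1/2}\,\delta r\Bigr)\lesssim\delta^4w .
\]
By Lemma~\ref{lem:exact}, $\A=\tau+e_0+\int e_\ell\,d\sigma$, which completes the proof.
\end{proof}

\section{The main estimate}\label{sec:main}

In this section we prove Proposition~\ref{prop:stable}. Take Bers coordinates centred at $Y=M$. Let $X\ne Y$ be the real point $q$, and put $\eta=d_T(X,Y)\asymp|q|$.

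We first choose the base point $o$ on $Y$. Use the shorter arcs and write $|I|=2\alpha$, so that $\cos\alpha=\tanh d(o,\ell)$. The function $\log\coth d(\cdot,\ell)$ is locally integrable, uniformly in $\ell$. Averaging over the disk of Section~\ref{sec:qf}, we find a point $o$ at which \eqref{eq:fourier} holds and also
\begin{equation}\label{eq:generic}
\int|I|^2\log\frac2{\cos\alpha}\,d\sigma\lesssim w .
\end{equation}
The function $\zeta=\zeta_q=x+Z$ is visual angle at some point $\tilde o$ of $X$. We shall use the hypothesis that $\sigma$ is $\e$-balanced \emph{only at $\tilde o$}.

The hypothesis is unaffected by scaling $\sigma$, so we may assume that $w=1$ at $o$. By Lemma~\ref{lem:balance}, after a rotation,
\[
\int k_I\,d\sigma=\tau=1+\beta\cos x,\qquad0\le\beta\le1 .
\]
The linearisation of $k_I[x+Z]$ vanishes outside $I$, and on $I$ it is
\begin{gather*}
\dot k_I[Z]=A\,(Z-Z(a))+B\,(Z(b)-Z),\\
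A=\frac{\sin^2\frac{b-x}2}{\sin^2\alpha},\qquad B=\frac{\sin^2\frac{x-a}2}{\sin^2\alpha}.
\end{gather*}
By M\"obius covariance, $\dot k_I[K]=K'k_I$ for every Killing field $K$.

Let $\kappa\in(0,1]$ be a constant, to be fixed in the next proof, and put $\rho=\tau+\kappa$. Write
\[
Z=\rho z+K,
\]
where $K$ is the orthogonal projection of $Z$ to the Killing fields in $L^2(dx/\rho)$. Then $z$ is orthogonal to the Killing fields in $L^2(dx)$, so $\int K_1\,dz=0$ for every Killing field $K_1$. Put
\[
\B=\int_0^{2\pi}\Bigl(\int\dot k_I[Z]\,d\sigma-\tau'Z\Bigr)\,dz .
\]
The double integrals below converge absolutely. Indeed the total variations of $Z$ and $z$ on $I$ are $O(|I|+|\zeta(I)|)$, and this is square integrable for $\sigma$.

\begin{lemma}\label{lem:coercive}
For a suitable absolute value of $\kappa$,
\[
\int\bigl(z(b)-z(a)\bigr)^2d\sigma+\Bigl|\int_0^{2\pi}Ze^{2ix}\,dx\Bigr|^2\lesssim\B .
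\]
\end{lemma}
\begin{proof}
The field $K$ contributes nothing to $\B$, since $K'\tau-\tau'K$ is a Killing field. Next, $\dot k_I[\rho]=\tau'k_I$, so
\[
\dot k_I[\rho z]=\rho(a)A\,(z-z(a))+\rho(b)B\,(z(b)-z)+\tau'k_I\,z .
\]
Integrate against $dz$. In the first two terms integrate by parts, noting that $A(b)=B(a)=0$. They yield the non-negative quantity
\[
Q_I=\int_I\frac{\rho(a)\sin(b-x)\,(z-z(a))^2+\rho(b)\sin(x-a)\,(z-z(b))^2}{4\sin^2\alpha}\,dx .
\]
Put $Q=\int Q_I\,d\sigma$. Since $\tau''=1-\tau$, we obtain the identity
\begin{equation}\label{eq:identity}
\B=Q+\int\tau'(\tau-\rho)\,z\,dz=Q-\frac\kappa2\int(\tau-1)z^2\,dx .
\end{equation}
The integral of $\min(\sin(x-a),\sin(b-x))$ over $I$ is comparable to $\alpha^2$. Hence
\begin{equation}\label{eq:ends}
\min(\rho(a),\rho(b))\,\bigl(z(b)-z(a)\bigr)^2\lesssim Q_I .
\end{equation}

We claim that every Lipschitz function $\psi$ satisfies
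\begin{equation}\label{eq:poincare}
\Bigl|\int\tau\psi\,dz\Bigr|\le C\bigl(\sup|\psi|+\|\psi'\|_{L^2}\bigr)\,Q^{1/2}.
\end{equation}
Here $C$ depends only on $\kappa$ in general, and is absolute if $\psi$ vanishes outside $J=[-\pi/2,\pi/2]$. In the general case let $J$ denote the whole circle instead. Put
\[
W_I=\frac{\sin(x-a)+\sin(b-x)}{\sin^2\alpha}=\frac{2\cos\bigl(x-\frac{a+b}2\bigr)}{\sin\alpha}.
\]
We first show that, with constants as just described, each arc $I$ has a number $z_I$ such that
\begin{equation}\label{eq:local}
\int_{I\cap J}W_I\,(z-z_I)^2\,dx\le CQ_I .
\end{equation}
If $\rho(a)$ and $\rho(b)$ are bounded below, this follows from \eqref{eq:ends} with $z_I=z(a)$. This covers the general case, where $\rho\ge\kappa$. It also covers the arcs with both endpoints in $[-3\pi/4,3\pi/4]$, where $\rho\ge\tau\gtrsim1$.

There remain the arcs which meet $[-\pi/2,\pi/2]$ and have an endpoint, say $a$, outside $[-3\pi/4,3\pi/4]$. As $|I|\le\pi$, we then have $b\in J$, so $\rho(b)\ge1$. On $I\cap J$ we have $x-a\ge\pi/4$, which implies $\sin(b-x)\lesssim\sin(x-a)$. So \eqref{eq:local} holds with $z_I=z(b)$.

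Now $|k_I'|\le1$, $k_I\le W_I$, and $\int_IW_I^{-1}dx\lesssim|I|^2\log(2/\cos\alpha)$. Integration by parts, \eqref{eq:local} and the Cauchy--Schwarz inequality give
\begin{align*}
\Bigl|\int_Ik_I\psi\,dz\Bigr|&=\Bigl|\int_I(k_I'\psi+k_I\psi')(z-z_I)\,dx\Bigr|\\
&\le CQ_I^{1/2}\Bigl(\sup|\psi|^2\,|I|^2\log\frac2{\cos\alpha}+\int_I k_I\psi'^2\,dx\Bigr)^{1/2}.
\end{align*}
Integrating over the leaves, and using \eqref{eq:generic} and $\int k_I\,d\sigma=\tau\le2$, proves \eqref{eq:poincare}.

Let $\bar z$ be the mean of $z$ on $J=[-\pi/2,\pi/2]$. Apply \eqref{eq:poincare} with $\tau\psi=\int_{-\pi/2}^x(z-\bar z)$ on $J$ and $\psi=0$ elsewhere. This gives $\int_J(z-\bar z)^2\le C_1Q$, with $C_1\ge1$ independent of $\kappa$. As $z$ is orthogonal to $\cos x$,
\[
\int(\tau-1)z^2\,dx=\int\beta\cos x\,(z-\bar z)^2\,dx\le C_1Q .
\]
Fix $\kappa=1/C_1$. Then \eqref{eq:identity} gives $\B\ge Q/2$, and \eqref{eq:ends} bounds the first term in the lemma.

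For the second term, let $\Psi$ be a primitive of $\rho e^{2ix}$, which is periodic. Then $\int Ze^{2ix}dx=-\int\Psi\,dz$. We may subtract from $\Psi$ a complex Killing field, and we do this so that $\Psi,\Psi',\Psi''$ vanish at $\pi$. Since $\tau\gtrsim(x-\pi)^2$ and $|\tau'|\le|x-\pi|$ on $[0,2\pi]$, the function $\psi=\Psi/\tau$ is uniformly Lipschitz. Now apply \eqref{eq:poincare}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stable}]
We may assume that $\e$ is small. Put
\[
d_I=|z(b)-z(a)|+\eta|I|,\qquad D^2=\int d_I^2\,d\sigma<\infty .
\]
Since $\int|I|^2d\sigma\asymp1$, Lemma~\ref{lem:coercive} and \eqref{eq:fourier} give
\begin{equation}\label{eq:D}
\eta^2\lesssim D^2\lesssim\B .
\end{equation}
By \eqref{eq:qc} we have $\|Z\|_*+\|z\|_*+|K|\lesssim\eta$, and also
\[
[Z]_I\lesssim|Z(b)-Z(a)|+\eta|\zeta(I)|\lesssim|Z(b)-Z(a)|+\eta|I| .
\]
Hence $[Z]_I+[z]_I\lesssim d_I$ and $|\zeta(I)|\lesssim|I|+d_I$. In particular the value $\tilde w$ of $w$ at $\tilde o$ satisfies $\tilde w\lesssim1+D^2$.

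We next control the error in the linearisation. On $I$ we have $2/k_I=\cot\frac{x-a}2+\cot\frac{b-x}2$. Subtracting the same formula for $k_I[\zeta]$ gives the exact identity
\[
k_I[\zeta]-k_I=2\sqrt{A\tilde A}\,\sin\frac{Z-Z(a)}2+2\sqrt{B\tilde B}\,\sin\frac{Z(b)-Z}2 ,
\]
where $\tilde A,\tilde B$ are formed from $\zeta$ as $A,B$ are from $x$. By \eqref{eq:qc}, $\tilde A^{1/2}-A^{1/2}$ and $\tilde B^{1/2}-B^{1/2}$ are $O(\eta)$ in $\|\cdot\|_I$. Therefore
\[
r_I=k_I[\zeta]-k_I-\dot k_I[Z]\qquad\text{satisfies}\qquad\|r_I\|_I\lesssim\eta\,d_I .
\]

The arcs $\zeta(I)$ have length at most $\pi+O(\eta)$, so we may use them in the hypothesis at $\tilde o$. Written in the variable $x$, it says that
\[
\int k_I[\zeta]\,d\sigma=\tilde\tau(\zeta)+e_0+\int e_\ell\,d\sigma ,
\]
where $\tilde\tau$ is a Killing field, $|\tilde\tau|\lesssim\tilde w$, $\|e_0\|_*\lesssim\e\tilde w$ and $\int\|e_\ell\|_*^2\,d\sigma\lesssim\e^2\tilde w$. Subtract the balance equation for $Y$, and put $E=\tilde\tau(x+Z)-\tilde\tau(x)-\tau'Z$. We get
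\begin{equation}\label{eq:linear}
\int\dot k_I[Z]\,d\sigma-\tau'Z=(\tilde\tau-\tau)+E+e_0+\int(e_\ell-r_I)\,d\sigma .
\end{equation}
Taking $L^1(dx)$ norms in \eqref{eq:linear} gives
\[
|\tilde\tau-\tau|\lesssim D+(\eta+\e)(1+D^2).
\]
By Taylor's formula, $\|E\|_*\lesssim\eta|\tilde\tau-\tau|+\eta^2\tilde w$.

Finally integrate \eqref{eq:linear} against $dz$. The Killing field $\tilde\tau-\tau$ drops out, and Young's inequality \eqref{eq:young} gives
\begin{align*}
\B&\lesssim\eta\bigl(\|E\|_*+\|e_0\|_*\bigr)+\int\bigl(\|e_\ell\|_*+\eta d_I\bigr)d_I\,d\sigma\\
&\lesssim\eta^2D+(\eta^3+\e\eta)(1+D^2)+\e(1+D)D+\eta D^2 .
\end{align*}
By \eqref{eq:D} this implies $D^2\lesssim(\eta+\e)D^2+\e D$. If $\eta_0$ and $\e$ are small, we conclude that $\eta\lesssim D\lesssim\e$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}(a).

\section{The lower bound}\label{sec:lower}

The idea is that $p^+$ and $p^-$ differ by the derivative of the balance equation in the direction of the earthquake along $\mu$. The main estimate prevents this derivative from being small.

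\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Put $\delta=\|\sigma\|_M$, so that $\delta\asymp\Delta$ by \eqref{eq:sizes}. In Bers coordinates centred at $M$ we have $|p^\pm|\lesssim\delta^2$, by part (a). The paths
\[
q^+(s)=\E_\mu(is)p^+,\qquad q^-(s)=\E_\nu(-is)p^-
\]
both reach $G$ at $s=1$. They extend holomorphically to disks of radius comparable to $1/\delta$, with values in $U$. So on $[0,1]$ their second derivatives are $O(\delta^2)$, and
\[
q^\pm(s)=isv+O(\delta^2),
\]
where $v$ is the earthquake vector of $\mu$ at $p^+$. It is real, and $|v|\asymp\delta$ because $\Delta\asymp|\im G|$. Regard $v$ as a point $X$ of $\F$, and choose $o$ and $\tilde o$ for this $X$ as in Section~\ref{sec:main}.

For $q\in U$ let $V^\mu(q)=\A^\mu[\zeta_q]-K(\zeta_q)$, where $K$ is the complex Killing field for which $V^\mu(q)$ vanishes at the three normalisation points. Define $V^\nu$ likewise, and put $V=V^\mu+V^\nu$. By \eqref{eq:flow}, $V^\mu$ is the derivative of $\zeta_q$ along the quakebend of $\mu$. By Lemma~\ref{lem:balance}, $V(0)=0$.

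The function $k_I[\zeta_q]$ is uniformly $3/4$-H\"older and vanishes outside $I$. So its $2/3$-H\"older norm is $O(|I|^{1/12})$. Summing with \eqref{eq:scale} shows that $V^\mu$ and $V^\nu$ are holomorphic on $U$ and $O(\delta)$ in the norm $\|\cdot\|_*$. Integrating along the two paths and using Cauchy's estimates, we find in this norm
\begin{align*}
\zeta_{p^-}-\zeta_{p^+}&=i\int_0^1\bigl(V^\mu(q^+(s))+V^\nu(q^-(s))\bigr)\,ds\\
&=i\int_0^1V(isv)\,ds+O(\delta^3)=-\tfrac12V(v)+O(\delta^3).
\end{align*}
The left side is $O(d_T(p^+,p^-))$, again by Cauchy's estimates. Thus
\begin{equation}\label{eq:V}
\|V(v)\|_*\lesssim d_T(p^+,p^-)+\delta^3 .
\end{equation}

Next, $\zeta_v-x=V^\mu(0)+O(\delta^2)$, and $V^\mu(0)$ differs by a Killing field from $\A^\mu$, where $0\le\A^\mu\le\A$. So \eqref{eq:fourier} gives $\delta\lesssim w+\delta^2$, and hence $w\asymp\delta$ at $o$. As $\A[\zeta_v]=\A+O(\delta^2)$, we also have $\tilde w\asymp\delta$ at $\tilde o$.

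Now $\A[\zeta_v]$ differs from a Killing field of $X$ by $V(v)$. Therefore $\sigma$ is $\e$-balanced at $\tilde o$ with $\e\lesssim\|V(v)\|_*/\delta$. By Section~\ref{sec:main},
\[
\delta\asymp d_T(X,M)\lesssim\|V(v)\|_*/\delta .
\]
For small $\delta$, this and \eqref{eq:V} give $d_T(p^+,p^-)\gtrsim\delta^2$.
\end{proof}

\end{document}
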